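\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bM}{\bar{M}}
\newcommand{\bi}{\bar{i}}
\newcommand{\bj}{\bar{j}}
\newcommand{\bo}{\bar{1}}
\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ul}{\underline}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Guan--Li theorem]
{A Short Proof of the Guan--Li Theorem \\
for Complex Monge-Amp\`ere Equations \\ on Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guan and Li that the Dirichlet
problem for the complex Monge-Amp\`ere equation on a compact Hermitian
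manifold has a smooth solution whenever it has a subsolution. The
subsolution may be weak away from the boundary, and the right hand side
need not be monotone in the unknown. The torsion is absorbed by adding $1$
to the largest eigenvalue of the new metric, and the boundary estimates
come from differentiating along affine vector fields. The same
argument gives their results for manifolds without boundary.
\end{abstract}

\maketitle

\section{Introduction}

The classical theory of the complex Monge-Amp\`ere equation rests on the
work of Yau~\cite{Yau} and Aubin~\cite{Aubin} on compact K\"ahler
manifolds, and on that of Caffarelli, Kohn, Nirenberg and
Spruck~\cite{CKNS} on strongly pseudoconvex domains.
B.~Guan~\cite{Guan98b} replaced pseudoconvexity by the existence of a
subsolution. Hermitian metrics were first considered by
Cherrier~\cite{Ch}, Hanani~\cite{Ha} and Cherrier--Hanani~\cite{CH}, and
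Guan and Li~\cite{GL1}, \cite{GL2} proved the subsolution theorem on every
compact Hermitian manifold with boundary. The purpose of this paper is to
simplify the proof of that theorem.

Let $(M^n,\omega)$, $n\geq 2$, be a compact connected Hermitian manifold
with smooth boundary, and $\bM=M\cup\p M$. Write
$dd^c=\frac{\sqrt{-1}}{2}\p\bar\p$ and $\omega_u=\omega+dd^cu$. The
functions in $\cH=\{u\in C^2(\bM):\omega_u>0\}$ are called
{\em admissible}. Given a positive $\psi\in C^\infty(\bM\times\mathbb R)$
and $\varphi\in C^\infty(\p M)$, the problem is to find $u\in\cH$ with
\begin{align}
 \omega_u^n&=\psi(z,u)\,\omega^n \quad\mbox{in $\bM$}, \label{MA}\\
 u&=\varphi \quad\mbox{on $\p M$}. \label{BC}
\end{align}

We begin with the global estimates of \cite[Theorem 1.1]{GL1}, in a form
which is sublinear in the derivatives of $\psi$. Because of this it is
enough to consider $\psi=\psi(z)$; see Remark~\ref{rem-u}.

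\begin{theorem}\label{th-est}
Let $u\in\cH\cap C^4(M)$ solve \eqref{MA} with $0<\psi=\psi(z)\in C^2(\bM)$,
and let $K\geq0$ satisfy $\psi^{\frac1{n-1}}dd^c\log\psi\geq-K\omega$. Then
\begin{align}
 \max_{\bM}|\p u|&\leq C_1\Big(1+\max_{\bM}|\p\psi^{\frac1n}|^{\frac n{n+2}}
      +\max_{\p M}|\p u|\Big), \label{est1}\\
 n+\Delta u&\leq C_2\,e^{A(u-\inf u)}\Big(1+K^{\frac{n-1}n}
      +\max_{\p M}(n+\Delta u)\Big). \label{est2}
\end{align}
Here $A$ and $C_2$ depend only on $(M,\omega)$ and $\sup\psi$, and $C_1$
depends also on $\sup u-\inf u$. The boundary terms are omitted if
$\p M=\emptyset$.
\end{theorem}

The main result is the following \cite[Theorem 1.2]{GL1}.

\begin{theorem}\label{th-main}
Let $\p M\neq\emptyset$. Suppose $\ul u\in C^0(\bM)$ equals $\varphi$ on
$\p M$, is $C^2$ up to the boundary in a neighborhood of $\p M$, and
satisfies
\[ \omega_{\ul u}\geq0,\qquad \omega_{\ul u}^n\geq\psi(z,\ul u)\,\omega^n \]
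in the weak sense of Bedford and Taylor \cite{BT}. Then
\eqref{MA}--\eqref{BC} has a solution $u\in\cH\cap C^\infty(\bM)$ with
$u\geq\ul u$.
\end{theorem}

Our proof differs from the earlier ones at three points.

The first is the torsion in the estimate for $\Delta u$. In \cite{GL1} it
is handled by special coordinates and a doubly exponential weight. Tosatti
and Weinkove obtained an estimate of the form \eqref{est2}, first for
surfaces and balanced metrics \cite{TW1}, and later in general \cite{TW3}
by means of a nonlinear weight of Phong and Sturm~\cite{PS}. We observe
that if $\lambda$ is the largest eigenvalue of $\omega_u$, then in
$\log(1+\lambda)$ the added $1$ absorbs the torsion, in one application of
the Cauchy--Schwarz inequality. The linear weight of Aubin and Yau then
suffices. We need no connection, commutation formula or normal coordinates.

The second is the boundary estimate. The method of \cite{CKNS},
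\cite{Guan98b} and \cite{GL1} differentiates along tangential fields that
are not holomorphic. This produces uncontrolled second derivatives, which
have to be absorbed by an auxiliary term $(u_{y_n}-\varphi_{y_n})^2$, both in
the mixed and in the double normal estimate. We use only holomorphic affine
fields, and these terms never appear. There are enough such fields because
every real linear function on $\mathbb C^n$ is the real part of a complex
linear one.

The third is the existence argument, for which \cite{GL1} refers to the
degree argument of \cite{Guan98a}. Sublinearity in Theorem~\ref{th-est}
allows a monotone iteration instead, and the subsolution never has to be
regularized.

We have not found the first two devices used for these purposes elsewhere.
The closest work on the second is that of Dinew and Sroka~\cite{DS}.
Following the real case \cite{ITW}, they use approximately tangential
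affine fields, in adapted coordinates on strongly pseudoconvex domains, for
Krylov's degenerate double normal estimate; their mixed estimate keeps the
auxiliary term. Our other ingredients are known. The gradient estimate is a
condensed form of the argument of Hanani~\cite{Ha} and Blocki~\cite{Bl}.
Maximizing over unit tangent vectors is a standard device; see e.g.\
\cite{HMW}. The boundary barrier is Guan's \cite{Guan98b}, and the use of a
minimum point in the double normal estimate is due to Trudinger~\cite{Tr}.
Monotone iteration for Monge-Amp\`ere equations goes back to \cite{CNS};
see \cite{BLZ} for Hermitian manifolds without boundary.

Apart from linear elliptic theory, the proof of Theorem~\ref{th-main}
quotes two results. One is the Evans--Krylov estimate for uniformly
elliptic equations. The other is the minimum principle of \cite{BT}, which
serves only to interpret the weak hypothesis on $\ul u$.

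With little extra work we also recover \cite[Theorems 1.3 and 1.4]{GL1}.
More general results are due to Tosatti and Weinkove~\cite{TW2}.

\begin{theorem}\label{th-closed}
Let $\p M=\emptyset$ and $\psi_u\geq0$. Assume that either
\begin{itemize}
\item[(a)] $\psi\to0$ as $u\to-\infty$ and $\psi\to\infty$ as
$u\to+\infty$; or
\item[(b)] $\p\bar\p\omega^k=0$ for $1\leq k\leq n-1$, and
$\int_M\psi(z,\phi)\,\omega^n=\int_M\omega^n$ for some $\phi\in C^\infty(M)$.
\end{itemize}
Then \eqref{MA} has a solution in $\cH\cap C^\infty(M)$. It is unique up to
a constant, and unique if $\psi_u>0$.
\end{theorem}

Section~\ref{S-P} sets up the notation and differentiates the equation
once. Sections~\ref{S-G} and \ref{S-L} prove Theorem~\ref{th-est}.
Section~\ref{S-B} contains the boundary estimate and Section~\ref{S-H} the
passage to $C^{2,\alpha}$. Theorems~\ref{th-main} and \ref{th-closed} are
proved in Section~\ref{S-E}.

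\section{Preliminaries}\label{S-P}

Fix a finite holomorphic atlas of $\bM$. To compute at a point $p$ we make
a complex affine change of one of its charts so that $p=0$ and
$g_{i\bj}(0)=\delta_{ij}$, where
$\omega=\frac{\sqrt{-1}}2g_{i\bj}\,dz_i\wedge d\bar z_j$. A unitary change
remains free. In all these charts the derivatives of $g$ are uniformly
bounded. Subscripts on functions denote ordinary partial derivatives, and
$\Delta u=g^{i\bj}u_{i\bj}$.

For an admissible function $u$ put
\[ \fg_{i\bj}=g_{i\bj}+u_{i\bj},\quad L=\fg^{i\bj}\p_i\p_{\bj},\quad
   \cF=\fg^{i\bj}g_{i\bj},\quad f=\log\frac{\omega_u^n}{\omega^n}, \]
where $\fg^{i\bj}\fg_{k\bj}=\delta_{ik}$. In Sections~\ref{S-P}--\ref{S-H}
we write $\psi=e^f$, a function on $\bM$. On $(1,0)$-forms, $|\cdot|$ is
the norm of $g$, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$\fg$. The constants $C$, $c>0$, and those in $O(\cdot)$, depend on
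$(M,\omega)$, $\sup\psi$ and any further quantities we list.

We have
\begin{equation}\label{Lu}
 Lu=n-\cF,\qquad \fg^{i\bj}u_{k\bj}=\delta_{ik}-\fg^{i\bj}g_{k\bj}.
\end{equation}
For a $(1,0)$-form $\beta$, the arithmetic-geometric mean inequality for
the eigenvalues of $g_{i\bj}+\beta_i\bar\beta_j$ with respect to $\fg$ gives
\begin{equation}\label{AM}
 \cF+\|\beta\|^2\geq n\,\psi^{-\frac1n}(1+|\beta|^2)^{\frac1n}.
\end{equation}
In particular $\cF\geq c$, so every bounded quantity is $O(\cF)$. Also
$\fg^{i\bj}=O(\cF)$. Differentiating $\log\det\fg=f+\log\det g$ therefore
gives
\begin{equation}\label{Luk}
 Lu_k=f_k+O(\cF).
\end{equation}

We call a real vector field $X=X^k\p_k+\overline{X^k}\p_{\bar k}$
{\em affine} if each $X^k$ is a complex affine function of $z$. In that case
$L(X^ku_k)=X^kLu_k+\fg^{i\bj}u_{k\bj}\,\p_iX^k$, so by \eqref{Lu} and
\eqref{Luk},
\begin{equation}\label{LX}
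 |L(Xu)|\leq C(|\p f|+\cF),
\end{equation}
with $C$ depending on a bound for the coefficients of the $X^k$.

\section{Gradient estimates}\label{S-G}

\begin{proof}[Proof of \eqref{est1}]
Let $B>\sup u$ be a constant to be chosen. We may assume that
$\log|\p u|^2+\frac12(B-u)^2$ attains its maximum at an interior point $p$
where $|\p u|\geq1$. Choose coordinates with $u_i(p)=0$ for $i>1$. Since
$|u_1|^2/g_{1\bo}\leq|\p u|^2$, with equality at $p$, the function
\[ \log|u_1|^2-\log g_{1\bo}+\tfrac12(B-u)^2 \]
has a local maximum at $p$. Put $a=\p u_1/u_1$ and $b=\p u_{\bo}/u_{\bo}$.
At $p$ we have
\begin{gather}
 a+b=\p\log g_{1\bo}+(B-u)\,\p u, \label{G1}\\
 0\geq L\log|u_1|^2-C\cF+\|\p u\|^2+(B-u)(\cF-n). \label{G2}
\end{gather}
By \eqref{Lu},
$\langle\p u,b\rangle=\fg^{1\bj}u_{1\bj}=1-\fg^{1\bo}\leq1$. Hence
\eqref{G1} gives
\[ -\re\langle a,b\rangle
   \geq\|b\|^2-\re\langle\p\log g_{1\bo},b\rangle-(B-u)\geq-C\cF-(B-u). \]
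Now $L\log|u_1|^2=2\re\big(Lu_1/u_1-\langle a,b\rangle\big)$, so
\eqref{Luk} and \eqref{G2} yield
\[ (B-u-C_0)\,\cF+\|\p u\|^2\leq(n+2)(B-u)+2|\p f|/|\p u|, \]
with $C_0$ independent of $B$. Take $B=\sup u+C_0+1$. By \eqref{AM} with
$\beta=\p u$,
\[ |\p u|^{\frac2n}\leq C+2|\p\psi^{\frac1n}|/|\p u|\quad\mbox{at $p$}, \]
where $C$ now depends also on $\sup u-\inf u$. This proves \eqref{est1}.
\end{proof}

\section{Global estimates for $\Delta u$}\label{S-L}

\begin{proof}[Proof of \eqref{est2}]
Let $\lambda$ be the largest eigenvalue of $\omega_u$ with respect to
$\omega$, so that $\lambda\leq n+\Delta u\leq n\lambda$. Suppose that
$\log(1+\lambda)-Au$ attains its maximum at an interior point $p$. It
suffices to show, for a suitable $A$, that
$\lambda(p)\leq C(1+K^{\frac{n-1}n})$.

Choose coordinates in which $\fg(p)$ is diagonal, with entries
$\lambda_1\geq\dots\geq\lambda_n$, and put $H=\fg_{1\bo}+g_{1\bo}$. Since
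$H/g_{1\bo}\leq1+\lambda$, with equality at $p$, the function
$\log H-\log g_{1\bo}-Au$ has a local maximum at $p$. Thus, at $p$,
\begin{equation}\label{L1}
 L\log H\leq C\cF+A(n-\cF).
\end{equation}
Apply $\p_1\p_{\bo}$ to $\log\det\fg=f+\log\det g$, and note that
$\p_1\p_{\bo}\fg_{i\bj}=H_{i\bj}+O(1)$. We get
\begin{equation}\label{L2}
 LH\geq f_{1\bo}+\sum_{i,j}\frac{|\p_1\fg_{i\bj}|^2}{\lambda_i\lambda_j}-C\cF.
\end{equation}
Next, $H_i=\p_1\fg_{i\bo}+e_i$, where $e_i=2\p_ig_{1\bo}-\p_1g_{i\bo}$ is
bounded. As $H(p)=\lambda_1+1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{L3}
 \frac{|H_i|^2}{H}=\frac{|\p_1\fg_{i\bo}+e_i|^2}{\lambda_1+1}
 \leq\frac{|\p_1\fg_{i\bo}|^2}{\lambda_1}+|e_i|^2.
\end{equation}
Divide by $\lambda_i$, sum over $i$, and compare with the terms $j=1$ in
\eqref{L2}:
\[ H\,L\log H=LH-\|\p H\|^2/H\geq f_{1\bo}-C\cF. \]
Since $H\geq1$, this and \eqref{L1} give $(A-C_0)\cF\leq nA-f_{1\bo}/H$,
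with $C_0$ independent of $A$. Take $A=C_0+1$. Because
$\cF^{n-1}\geq(\lambda_2\cdots\lambda_n)^{-1}=\lambda_1/\psi$, we conclude
that
\[ \lambda_1^{\frac1{n-1}}\leq\psi^{\frac1{n-1}}\cF\leq C+K/\lambda_1. \]
This is the required bound.
\end{proof}

\begin{remark}\label{rem-u}
The constants do not involve $\inf\psi$. With $\eta=\psi^{\frac1{n-1}}$ we
have $\eta f_{i\bj}=(n-1)(\eta_{i\bj}-\eta_i\eta_{\bj}/\eta)$; the proof in
\cite{GL1} likewise needs a lower bound for the trace of this expression.
By the standard inequality $|d\eta|^2\leq C\eta$, the constant $K$ is
controlled by the $C^2$ norm of any nonnegative extension of $\eta$ across
$\p M$.

If $\psi$ depends on $u$, apply Theorem~\ref{th-est} to $\psi(z,u(z))$. Then
$|\p\psi^{\frac1n}|\leq C(1+|\p u|)$, and one may take
$K=C(1+\max|\p u|^2+\max(n+\Delta u))$. The exponents in \eqref{est1} and
\eqref{est2} are less than $1$, so the new terms can be absorbed. As in
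\cite{GL1}, the bound for $\Delta u$ then depends also on $\max|\p u|$.
\end{remark}

\section{Boundary estimates for second derivatives}\label{S-B}

We extend $\varphi$ smoothly to $\bM$.

\begin{proposition}\label{prop-B}
Let $u\in\cH\cap C^\infty(\bM)$. Suppose that on a closed collar $U$ of
$\p M$ there is $\ul u\in C^2(U)$ with $\ul u\leq u$ and
$\omega_{\ul u}\geq\epsilon\omega$, where $\epsilon>0$, and that
$\ul u=u=\varphi$ on $\p M$. Then $\omega_u\leq C\omega$ on $\p M$, where
$C$ depends on $U$, $\epsilon$, $|\ul u|_{C^1(U)}$, $|\varphi|_{C^4}$,
$|u|_{C^1}$ and $|f|_{C^1}$.
\end{proposition}

Fix a smooth function $\sigma$, positive in $M$, with $\sigma=0$ and
$|\p\sigma|=\frac12$ on $\p M$. At a boundary point we use coordinates with
$d\sigma(0)=dx_n$, where $z_j=x_j+\sqrt{-1}y_j$. We put
$\Omega=M\cap\{|z|<r\}$, with $r>0$ small and under control.

\begin{lemma}\label{lem-B}
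Let $W\in C^2(\bar\Omega)$ satisfy $W(0)=0$, $W\leq C|z|^2$ on $\p\Omega$
and $LW\geq-C\cF$ in $\Omega$. Then $W_{x_n}(0)\leq C'$.
\end{lemma}

\begin{proof}
Fix $\mu>0$ with $\mu|L\sigma|\leq\frac\epsilon3\cF$. On a small collar
$\{\sigma\leq\delta\}\subset U$, the function
$v=u-\ul u+\mu(\sigma-\sigma^2/2\delta)$ is nonnegative, and
\[ Lv\leq n-\frac{2\epsilon}3\cF-\frac\mu\delta\|\p\sigma\|^2
     \leq-\frac\epsilon3\cF. \]
The last inequality holds for small $\delta$, by \eqref{AM} with
$\beta=(3\mu/\epsilon\delta)^{1/2}\p\sigma$. We take $r$ so small that
$\Omega$ lies in this collar. For large $N$ the function $W-C|z|^2-Nv$ is
$L$-subharmonic in $\Omega$ and nonpositive on $\p\Omega$, hence
nonpositive in $\Omega$. It vanishes at $0$, so
$W_{x_n}(0)\leq Nv_{x_n}(0)\leq C'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-B}]
Let $w=u-\varphi$. On $\p M$ we have $dw=a\,d\sigma$ and
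$d(\ul u-\varphi)=\ul a\,d\sigma$, where $-C\leq\ul a\leq a\leq C$.

{\em Step 1. At each boundary point, all second derivatives of $u$ other
than $u_{x_nx_n}$ are bounded.}
Let $\tau$ be one of the real coordinates other than $x_n$. Since
$\sigma_\tau(0)=0$, there is a complex linear function $\ell$ with
$\sigma_\tau=\re\ell(z)+O(|z|^2)$. As $\sigma_n(0)=\frac12$, the affine field
\[ X=\p_\tau-\ell\,\p_n-\bar\ell\,\p_{\bar n} \]
satisfies $X\sigma=O(|z|^2)$. Thus $Xw=aX\sigma=O(|z|^2)$ on $\p M$, and the
tangential derivatives of $Xw$ vanish at $0$. On the rest of $\p\Omega$ we
have $|z|=r$ and $Xw$ is bounded. By \eqref{LX}, Lemma~\ref{lem-B} applies
to $\pm Xw$ and bounds the normal derivative. So $|d(Xw)(0)|\leq C$, and
therefore $|dw_\tau(0)|\leq C$.

{\em Step 2. The minimum $m$ of $\omega_u(\xi):=\fg_{i\bj}\xi^i\bar\xi^j$
over unit vectors $\xi\in T^{1,0}\p M$ satisfies $m\geq c$.}
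Put $\kappa(\xi)=-\sigma_{i\bj}\xi^i\bar\xi^j$. Differentiating the boundary
condition twice along $\p M$ gives, for $\xi\in T^{1,0}\p M$,
\begin{equation}\label{B1}
 \omega_u(\xi)=\omega_\varphi(\xi)-a\,\kappa(\xi),\qquad
 \omega_{\ul u}(\xi)=\omega_\varphi(\xi)-\ul a\,\kappa(\xi).
\end{equation}
Let $m$ be attained at a vector $\xi$ based at $0$. We may assume
$m\leq\epsilon/2$. Then $(a-\ul a)\kappa(\xi)\geq\epsilon/2$, so
$\kappa(\xi)\geq c$. Extend $\xi$ to a unit section of $\ker\p\sigma$ near
$0$ by projecting the constant field and normalizing. Decrease $r$ so that
$\kappa(\xi)\geq c/2$ and $\sigma_{x_n}>0$ on $\bar\Omega$. By \eqref{B1}
and the definition of $m$,
\[ w_{x_n}=a\,\sigma_{x_n}\leq\Theta
   :=\frac{\omega_\varphi(\xi)-m}{\kappa(\xi)}\,\sigma_{x_n}
   \quad\mbox{on $\p M\cap\bar\Omega$}, \]
with equality at $0$. The function $\Theta$ is bounded in
$C^2(\bar\Omega)$, and $\p_{x_n}$ is affine. So Lemma~\ref{lem-B} applies to
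$w_{x_n}-\Theta$ and gives $u_{x_nx_n}(0)\leq C$. With Step 1, this bounds
all eigenvalues of $\fg(0)$ from above. Their product is $\psi\geq c$, so
they are also bounded from below, and $m\geq c$.

Finally, at any boundary point Step 1 gives
$\psi=\fg_{n\bar n}\det(\fg_{i\bj})_{i,j<n}+O(1)$, and the last determinant
is at least $m^{n-1}$. Hence $\fg_{n\bar n}\leq C$.
\end{proof}

\section{Estimates for higher derivatives}\label{S-H}

We use the Evans--Krylov theorem in the following local form; see
\cite[Theorems 6.6 and 8.1]{CC} for the interior and
\cite[Theorems 1.2 and 1.4]{SS} for the boundary. Let $D$ be a smooth
Euclidean domain and $B_r$ a ball. Let $F(N,x)$ be concave and uniformly
elliptic in the real symmetric matrix $N$, with $F(0,x)=0$ and
$|F(N,x)-F(N,y)|\leq C|x-y||N|$. If $u\in C^2(\overline{D\cap B_r})$ solves
$F(D^2u,x)=k(x)$, and $u=\varphi$ on $\p D\cap B_r$, then
\begin{equation}\label{EK}
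 |u|_{C^{2,\alpha}(D\cap B_{r/2})}\leq
 C'(|u|_{C^0}+|k|_{C^1}+|\varphi|_{C^3}),
\end{equation}
where $\alpha\in(0,1)$ and $C'$ depend only on $D$, $r$ and the structure
constants.

No bound for the real Hessian is needed to apply this. That was noted in
\cite[Section 6]{GL1}; we follow the argument of Wang~\cite{Wang}.

\begin{proposition}\label{prop-H}
Let $u\in\cH\cap C^\infty(\bM)$ with $u=\varphi$ on $\p M$. Bounds for
$|u|_{C^0}$, $\sup\Delta u$, $|f|_{C^1}$ and $|\varphi|_{C^3}$ imply a bound
for $|u|_{C^{2,\alpha}(\bM)}$, for some $\alpha\in(0,1)$ depending on them.
\end{proposition}

\begin{proof}
The eigenvalues of $\omega_u$ lie in a fixed compact subset of
$(0,\infty)$. For Hermitian $P$ let $\Phi(P)$ be the infimum of
$\frac1n\operatorname{tr}(QP)$ over Hermitian $Q$ with $\det Q=1$ and
$R^{-1}I\leq Q\leq RI$. Then $\Phi(P)=(\det P)^{1/n}$ whenever
$Q=(\det P)^{1/n}P^{-1}$ is allowed. So for large $R$, in each chart,
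\[ \Phi\big(I+g^{-1/2}(u_{i\bj})g^{-1/2}\big)-1=\psi^{\frac1n}-1. \]
The left side, as a function of $(D^2u,x)$, has the structure required for
\eqref{EK}.
\end{proof}

By Schauder theory, an admissible $C^{2,\alpha}(\bM)$ solution of
\eqref{MA}--\eqref{BC} with smooth data belongs to $C^\infty(\bM)$.

\section{$C^0$ estimates and existence}\label{S-E}

\subsection{The Dirichlet problem}
Assume the hypotheses of Theorem~\ref{th-main}. Where $\ul u$ is $C^2$ they
hold pointwise, so $\omega_{\ul u}\geq\epsilon\omega$ on a closed collar,
for some $\epsilon\in(0,1)$. Elsewhere we use only the following standard
consequence (cf.\ \cite{EGZ}).

\begin{lemma}\label{lem-V}
If $q$ is smooth and $\ul u-q$ has a local maximum at $p\in M$, then
$\omega_q>0$ and $\omega_q^n\geq\psi(z,\ul u)\,\omega^n$ at $p$.
\end{lemma}

\begin{proof}
Use coordinates centered at $p$, and let $P=(1+\delta)|z|^2$ with
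$\delta>0$. Near $p$ we have $dd^cP\geq\omega$, so $V=\ul u+P$ is
plurisubharmonic and
$(dd^cV)^n\geq\omega_{\ul u}^n\geq\psi(z,\ul u)\,\omega^n$. Since $V-q-P$
has a local maximum at $p$, we have $dd^c(q+P)\geq0$ there. Hence
$Q=q+P+\delta|z|^2$ is plurisubharmonic near $p$, and $V-Q$ has a strict
local maximum at $p$.

The minimum principle \cite[Theorem A]{BT} states that if $V$, $Q$ are
continuous on a closed ball, plurisubharmonic inside, and
$(dd^cQ)^n\leq(dd^cV)^n$, then $V-Q$ attains its maximum on the boundary.
Applied to small balls, it rules out $(dd^cQ)^n<\psi(z,\ul u)\,\omega^n$ at
$p$. Now let $\delta\to0$.
\end{proof}

For $t\in[0,1]$ let $h_t$ solve $\Delta h_t=-n$ with $h_t=t\varphi$ on
$\p M$, and put $h=h_1$. Then $\ul u\leq h$ by Lemma~\ref{lem-V}, because
$\omega_h$ has trace zero.

Suppose $u\in\cH\cap C^\infty(\bM)$ satisfies $u\geq t\ul u$, with equality
on $\p M$. As $\Delta u>-n$, we have $t\ul u\leq u\leq h_t$. This bounds
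$|u|_{C^0}$ and $\max_{\p M}|\p u|$. Also
$\omega_{t\ul u}\geq\epsilon\omega$ on the collar. Put
$\theta=\frac{n-1}n$, so that $\frac n{n+2}\leq\theta<1$. By
Theorem~\ref{th-est} and Proposition~\ref{prop-B}, uniformly in $t$,
\begin{align}
 |u|_{C^1}&\leq C(1+|f|_{C^1})^\theta,
   &&\mbox{$C$ depending on $|f|_{C^0}$}, \label{E1}\\
 |dd^cu|_{C^0}&\leq C(1+|dd^cf|_{C^0})^\theta,
   &&\mbox{$C$ depending on $|f|_{C^1}$}. \label{E2}
\end{align}

\begin{lemma}\label{lem-C}
Let $\Lambda>0$ and $G\in C^\infty(\bM)$ satisfy
$\Lambda\ul u+G\leq\log\psi(z,\ul u)$. Then there is
$u\in\cH\cap C^\infty(\bM)$ with $\omega_u^n=e^{\Lambda u+G}\omega^n$ and
$\ul u\leq u\leq h$.
\end{lemma}

\begin{proof}
Consider the problems
\[ \omega_u^n=e^{\Lambda u+tG}\omega^n,\qquad u=t\varphi\ \mbox{ on $\p M$}. \]
For $t=0$ we have the solution $u=0$. The set of $t\in[0,1]$ for which
there is a smooth admissible solution is open, since $L-\Lambda$ is
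invertible on H\"older spaces with zero boundary values.

We claim that $u\geq t\ul u$ for $t>0$. Otherwise $\ul u-q$, where $q=u/t$,
has a positive interior maximum. At that point
$\omega_u=(1-t)\omega+t\omega_q$, so Lemma~\ref{lem-V} and the concavity of
$\log\det$ give
\[ \Lambda u+tG\geq t\log(\omega_q^n/\omega^n)\geq t(\Lambda\ul u+G), \]
a contradiction.

Now apply \eqref{E1} and then \eqref{E2} with $f=\Lambda u+tG$. Since
$\theta<1$, they bound $|u|_{C^1}$ and then $|dd^cu|_{C^0}$. By
Proposition~\ref{prop-H} the set of $t$ is closed, so it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Choose $\Lambda>0$ so that $G(z,s)=\log\psi(z,s)-\Lambda s$ is
nonincreasing in $s\in[\min\ul u,\max h]$. Let $u_0=h$. Given a smooth
$u_{k-1}$ between $\ul u$ and $h$, we have
$\Lambda\ul u+G(z,u_{k-1})\leq\log\psi(z,\ul u)$. So Lemma~\ref{lem-C}
provides a smooth admissible $u_k$ between $\ul u$ and $h$ with
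\[ f_k:=\log(\omega_{u_k}^n/\omega^n)=\Lambda u_k+G(z,u_{k-1}). \]

The sequence is nonincreasing. Indeed $u_1\leq u_0$. Suppose
$u_k\leq u_{k-1}$, so that $f_{k+1}-f_k\geq\Lambda(u_{k+1}-u_k)$. At an
interior maximum of $u_{k+1}-u_k$ the left side is nonpositive. As
$u_{k+1}=u_k$ on $\p M$, it follows that $u_{k+1}\leq u_k$.

The $f_k$ are uniformly bounded. By \eqref{E1}, the numbers
$N_k=\max_{j\leq k}|u_j|_{C^1}$ satisfy $N_k\leq C(1+N_k)^\theta$, so they
are bounded. Thus $|f_k|_{C^1}\leq C$, and \eqref{E2} bounds
$\max_{j\leq k}|dd^cu_j|_{C^0}$ in the same way. By
Proposition~\ref{prop-H}, the $u_k$ are bounded in $C^{2,\alpha}(\bM)$.
Being monotone, they converge in $C^2$ to an admissible $C^{2,\alpha}$
solution $u\geq\ul u$ of \eqref{MA}--\eqref{BC}, which is then smooth.
\end{proof}

\begin{remark}
In \cite[Theorem 1.1]{GL2} the form $\omega_u$ is replaced by
$\chi_u=\chi+dd^cu$, for a smooth real $(1,1)$-form $\chi$, and the
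subsolution is in $C^4(\bM)$ with $\chi_{\ul u}>0$. This version follows as
well. Take a smooth $v$ so close to $\ul u$ in $C^2$ that $\chi_v>0$, and
apply Theorem~\ref{th-main} to the metric $\chi_v$ and the subsolution
$\ul u-v$.
\end{remark}

\subsection{Compact manifolds without boundary}
When $\p M=\emptyset$, the estimates \eqref{E1} and \eqref{E2} hold with
constants depending on $|u|_{C^0}$. Every solution of
$\omega_u^n=e^{\Lambda u+G}\omega^n$ with $\Lambda>0$ satisfies
$\Lambda|u|\leq\max|G|$, by the maximum principle. So the continuity method
of Lemma~\ref{lem-C} solves this equation for all smooth $G$.

\begin{proof}[Proof of Theorem~\ref{th-closed}]
For existence it suffices to find smooth admissible functions
$\ul u\leq h$ with $\omega_{\ul u}^n\geq\psi(z,\ul u)\,\omega^n$ and
$\omega_h^n\leq\psi(z,h)\,\omega^n$. Indeed, in the iteration above the
maximum principle then gives $\ul u\leq u_k\leq u_{k-1}\leq h$, and the rest
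is unchanged. In case (a) we take constants.

In case (b) let $G=\log\psi(z,\phi)$, and let $u$ solve
$\omega_u^n=e^{\Lambda u+G}\omega^n$ with $0<\Lambda\leq1$. Then
$|f|\leq C$ and $dd^cf\geq-C\omega$, uniformly in $\Lambda$. As in
\cite{TW1}, the estimate \eqref{est2} now bounds the oscillation of $u$.
Namely, it shows that $w=e^{-A(u-\inf u)}\in(0,1]$ satisfies
$\Delta w\geq-C$. On a ball of radius $r$ about a point where $w=1$, the
local maximum principle \cite[Theorem 9.20]{GT} gives
$1\leq C(r^{-2n}\int_Mw\,\omega^n+r^2)$. Taking $r$ small we get
$\int_Mw\,\omega^n\geq c$, so $u\leq\inf u+C$ on a set of measure at least
$c'$. Every admissible function satisfies
$\int_M(\sup u-u)\,\omega^n\leq C$ (see e.g.\ \cite{DK}). Hence
$\sup u-\inf u\leq C$.

By \eqref{E1}, \eqref{E2} and Proposition~\ref{prop-H}, $u-\inf u$
subconverges as $\Lambda\to0$ to a smooth admissible $v$ with
$\omega_v^n=e^{G+b}\omega^n$, for some constant $b$. Since
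$\p\bar\p\omega^k=0$, Stokes' theorem gives
$\int_M\omega_v^n=\int_M\omega^n$, and so $b=0$. Now take $\ul u=v-C$ and
$h=v+C$, with $C\geq\max|v-\phi|$.

Finally, the difference $w$ of two solutions satisfies an elliptic equation
$a^{i\bj}w_{i\bj}=\gamma w$ with $\gamma\geq0$, and $\gamma>0$ if
$\psi_u>0$. We may assume $\max w\geq0$. By the strong maximum principle
$w$ is constant, and it vanishes if $\gamma>0$.
\end{proof}

\end{document}
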